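\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exterior Monge-Amp\`ere foliations]{\bf Exterior Monge-Amp\`ere Foliations in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the holomorphic disks along which the Siciak-Zaharjuta extremal function of a convex body $K\subset\RR^n$ is harmonic. Burns, Levenberg and Ma`u obtained a continuous foliation of $\CC\PP^n\setminus K$ by such disks when the extremal disks are unique or when $n=2$, and left the general case open. We show that, for every convex body in every dimension, the extremal disks whose centers are nearest to a fixed point partition $\CC\PP^n\setminus K$. The partition is a continuous foliation for a class of bodies containing all polytopes. Continuity cannot be achieved in general: for each $n\geq3$ there is a smoothly bounded convex body for which every choice of harmonic disks is discontinuous on a set of positive measure.
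\end{abstract}

\maketitle

\section{\bf Introduction.}

Suppose that a smooth plurisubharmonic (psh) function $u$ on a domain in $\CC^n$ solves the homogeneous complex Monge-Amp\`ere equation $(dd^cu)^n=0$, and that its complex Hessian has rank $n-1$. Then the domain is foliated by holomorphic curves along which $u$ is harmonic \cite{bk}. The equation also makes sense for locally bounded psh functions, but such a weak solution need not come with a foliation.

A basic weak solution is the Siciak-Zaharjuta extremal function
$$V_K(z):=\sup\{u(z): u\ \hbox{psh on}\ \CC^n,\ u\leq\log^+|\cdot|+O(1),\ u\leq0\ \hbox{on}\ K\}.$$
Throughout, $K$ is a convex body in $\RR^n\subset\CC^n$, $n\geq2$; that is, $K$ is compact and convex and has interior points in $\RR^n$. Then $V_K$ is continuous and solves the equation on $\CC^n\setminus K$ (see \cite{klimek}). For $K=-K$, Lundin \cite{lun} and Baran \cite{bar} foliated $\CC^n\setminus K$ by halves of complexified ellipses centered at the origin. Starting from Lempert's theory \cite{lem}, Burns, Levenberg and Ma`u \cite{blm} proved that for arbitrary $K$ each point of $\CC^n\setminus K$ lies on such a half ellipse, or {\it extremal disk}, along which $V_K$ is harmonic. An extremal disk meets the hyperplane at infinity $H_\infty\subset\CC\PP^n$ once. The extremal disks through a given point of $H_\infty$ are real translates of one another, and there may be many of them. To obtain a foliation one has to choose a center for each point of $H_\infty$.

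In \cite{ext} the same authors produced a continuous foliation of $\CC\PP^n\setminus K$ in two situations: when every center is unique (Theorem 8.1), and when $n=2$ (sections 9 and 10). In the plane they rely on the persistence of intersections of curves in $\CC^2$, and they ask whether the restriction on the dimension is essential. They also observe that their preferred center, the barycenter of all possible ones, can be discontinuous in $\RR^3$. Later, the smoothness of the planar foliation was studied in \cite{ark}, and Ma`u \cite{mau} constructed the foliation explicitly for polytopes whose facet normals are in general position.

In this paper we determine what remains of the foliation theorem in higher dimensions. Disjoint disks covering the exterior always exist, but they cannot always be made to vary continuously.
\begin{itemize}
\item Let $K\subset\RR^n$ be any convex body. Through each point of $H_\infty$ take the extremal disk whose center is nearest to a fixed point of $\RR^n$. Then every point of $\CC\PP^n\setminus K$ lies on exactly one of these disks, and the disks vary continuously at each point of a dense $G_\delta$ set (Theorem \ref{th:bij}).
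\item These disks form a continuous foliation when $K$ is a polytope and, more generally, when $K$ is locally polyhedral away from its extreme points (Theorem \ref{th:poly}). This class contains all planar bodies, and the argument also covers all bodies with unique centers.
\item For each $n\geq3$ there is a convex body with $C^\infty$ boundary for which $\CC^n\setminus K$ has no continuous foliation by holomorphic curves, of any kind, along which $V_K$ is harmonic. The obstruction occurs on a set of positive measure, and bodies without a continuous foliation are dense among all convex bodies (Theorem \ref{th:counter}).
\end{itemize}

Section 2 recalls what we need from \cite{blm} and \cite{ext}. In section 3 we show that two extremal disks can cross only if their ellipses can be translated inside $K$ in a specific direction. The idea of sliding ellipses comes from the case analysis in \cite[section 8]{ext}; here it takes the form of a single inequality with a converse. Section 4 combines this with the nearest-point selection, a standard device of set-valued analysis, to obtain the partition. Section 5 treats continuity and section 6 contains the counterexample. In that example no continuous choice of centers exists. In section 7 we prove that this is the only obstruction when the sets of centers are at most one-dimensional, and also in $\RR^3$ when $K$ has finitely many pairs of parallel facets (Theorem \ref{th:crit}). We have not been able to decide whether this last criterion is valid for all convex bodies.

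\section{\bf Extremal disks and their centers.}

Let $\triangle$ be the unit disk and $\triangle^*=\triangle\setminus\{0\}$. We write $\xi\cdot v=\sum\xi_jv_j$, and $h(\xi)=\max_{x\in K}\xi\cdot x$ for $\xi\in\RR^n$. For $a\in\RR^n$ and $v\in\CC^n$ put
$$f_{a,v}(\zeta)=a+v/\zeta+\bar v\zeta,\qquad E(a,v)=f_{a,v}(\partial\triangle).$$
The set $E(a,v)\subset\RR^n$ is an ellipse, possibly degenerate, with center $a$. Replacing $v$ by $e^{i\theta}v$ only rotates the parameter $\zeta$. If $v\neq0$, then $f_{a,v}$ is an injective immersion of $\triangle$ into $\CC\PP^n$ with $f_{a,v}(0)=[0:v]\in H_\infty$. Indeed, a double point or a critical point in $\triangle^*$ would give $v=\zeta\zeta'\bar v$ with $|\zeta\zeta'|<1$. Define
$$\calE=\{(a,v):E(a,v)\subset K\},\qquad A(v)=\{a:(a,v)\in\calE\}.$$
Maximizing $\xi\cdot x$ over the ellipse, we see that
\begin{equation}\label{eq:support}
(a,v)\in\calE\iff\xi\cdot a+2|\xi\cdot v|\leq h(\xi)\ \hbox{ for all }\xi\in\RR^n.
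\end{equation}
Thus $\calE$ and the sets $A(v)$ are compact and convex, and $A(e^{i\theta}v)=A(v)$.

We use the following two known results.

\medskip
\noindent(E1) {\sl $V_K$ is continuous and psh, its zero set is $K$, and $V_K(z)-\log|z|$ extends continuously across $H_\infty$} \cite[Theorem 5.1]{ext}.

\smallskip
\noindent(E2) {\sl Each $z\in\CC^n\setminus K$ can be written $z=f_{a,v}(\zeta)$ with $(a,v)\in\calE$, $\zeta\in\triangle^*$ and $V_K(z)=-\log|\zeta|$} \cite{blm}; see also \cite[Theorem 13.1]{mau}.
\medskip

By (E1), the Robin function $\rho_K(v)=\lim_{t\to\infty}[V_K(tv)-\log|t|]$ is continuous on $\CC^n\setminus\{0\}$ and satisfies $\rho_K(tv)=\rho_K(v)+\log|t|$. We set $\rho_K(0)=-\infty$ and
$$K_\rho=\{\rho_K\leq0\},\qquad\Sigma=\partial K_\rho=\{\rho_K=0\}.$$
The next lemma restates the variational principle of \cite[section 5]{ext}.

\begin{lemma}\label{l:var}
Let $(a,v)\in\calE$, $v\neq0$. Either $\rho_K(v)=0$ and $V_K(f_{a,v}(\zeta))=-\log|\zeta|$ on $\triangle^*$, or $\rho_K(v)<0$ and $V_K(f_{a,v}(\zeta))<-\log|\zeta|$ on $\triangle^*$. Moreover $K_\rho=\{v:A(v)\neq\emptyset\}$; in particular $K_\rho$ is convex.
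\end{lemma}

\begin{proof}
The function $V_K(f_{a,v}(\zeta))+\log|\zeta|$ is subharmonic on $\triangle$, vanishes on $\partial\triangle$, and has the value $\rho_K(v)$ at $0$. The maximum principle gives the alternative, and shows that $A(v)\neq\emptyset$ implies $v\in K_\rho$.

Let $v\in\Sigma$. For large $j$, (E2) gives $jv=f_{a_j,v_j}(r_j)$ with $(a_j,v_j)\in\calE$ and $r_j=e^{-V_K(jv)}$. Since $jr_j\to1$, we have $v_j\to v$, so $A(v)\neq\emptyset$ by compactness. Shrinking an ellipse about its center handles the other points of $K_\rho$.
\end{proof}

We call $f_{a,v}$ an {\it extremal disk} if $v\in\Sigma$ and $a\in A(v)$. It is properly embedded in $\CC\PP^n\setminus K$. Its ellipse meets $\partial K$, since otherwise it could be enlarged. A {\it center function} is a map $s:\Sigma\to\RR^n$ with $s(v)\in A(v)$ and $s(e^{i\theta}v)=s(v)$. As in \cite{ext}, it defines a {\it Robin exponential map} $F_s:\CC\PP^n\setminus K_\rho\to\CC\PP^n\setminus K$, which is the identity on $H_\infty$ and is given elsewhere by
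$$F_s(v/\zeta)=f_{s(v),v}(\zeta),\qquad v\in\Sigma,\ \zeta\in\triangle^*.$$
Each point of $\CC^n\setminus K_\rho$ is uniquely of the form $v/r$ with $v\in\Sigma$ and $0<r<1$. On this set
\begin{equation}\label{eq:level}
V_K\circ F_s=\rho_K,\qquad F_s(w)-w\ \hbox{ is bounded}.
\end{equation}
The disks $f_{s(v),v}(\triangle)$ partition $\CC\PP^n\setminus K$ exactly when $F_s$ is a bijection. They form a {\it continuous foliation by extremal disks} when $F_s$ is a homeomorphism onto $\CC\PP^n\setminus K$.

\section{\bf Crossing of extremal disks.}

We begin with a way of producing a third ellipse in $K$ from two given ones.

\begin{lemma}\label{l:between}
Let $u\in\RR^n$, $t,t'\in\RR$ and $\tau,\tau'\in\CC$, with $2|\tau'|\leq t'$ and $2|\tau-\tau'|\leq t-t'$. If $(a,v)$ and $(a+tu,v+\tau u)$ belong to $\calE$, then so does $(a+t'u,v+\tau'u)$.
\end{lemma}

\begin{proof}
For $|\zeta|=1$ the hypotheses give $0\leq t'+2\re(\tau'\bar\zeta)\leq t+2\re(\tau\bar\zeta)$. Hence $f_{a+t'u,v+\tau'u}(\zeta)$ lies on the segment from $f_{a,v}(\zeta)$ to $f_{a+tu,v+\tau u}(\zeta)$.
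\end{proof}

\begin{lemma}\label{l:cross}
Let $0<r<1$ and $\lambda=r+1/r>2$.

\noindent{\rm a)} $f_{a,v}(r)=f_{b,w}(r)$ if and only if $u:=v-w$ is real and $b-a=\lambda u$. If this holds and both pairs belong to $\calE$, then $a+(\lambda-2)u\in A(v)$.

\noindent{\rm b)} If $a$ and $a+u$ belong to $A(v)$, then
$\bigl(a+\frac{\lambda}{\lambda+2}u,\ v-\frac1{\lambda+2}u\bigr)\in\calE$, and the corresponding map takes the value $f_{a,v}(r)$ at $r$.
\end{lemma}

\begin{proof}
With $u=v-w$ we have
$$f_{a,v}(r)-f_{b,w}(r)=a-b+\lambda\re u+i(1/r-r)\im u.$$
This proves the equivalence in a) and the last assertion in b). For the rest, apply Lemma \ref{l:between} with $(t,\tau)=(\lambda,-1)$ and $(t',\tau')=(\lambda-2,0)$ in a), and with $(t,\tau)=(1,0)$ and $(t',\tau')=(\frac{\lambda}{\lambda+2},\frac{-1}{\lambda+2})$ in b).
\end{proof}

We say that two distinct elements $(a,v)$, $(b,w)$ of $\calE$ {\it cross} if $f_{a,v}(r)=f_{b,w}(r)$ for some $0<r<1$. In that case $v-w$ is a nonzero real vector, parallel to a segment in $A(v)$.

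\begin{proposition}\label{p:homeo}
Let $s$ be a center function. Then $F_s$ is a homeomorphism onto $\CC\PP^n\setminus K$ if and only if $s$ is continuous and no two of the pairs $(s(v),v)$ cross.
\end{proposition}

\begin{proof}
By (\ref{eq:level}), two finite points with the same image have the form $v/r$ and $w/r$, with $v,w\in\Sigma$ and the same $r$. So $F_s$ is injective exactly when no two pairs cross. Also $F_s$ is continuous exactly when $s$ is, because $s(v)=F_s(v/r)-v/r-r\bar v$, and continuity along $H_\infty$ follows from (\ref{eq:level}). A continuous $F_s$ is proper, again by (\ref{eq:level}). It remains to show that it is onto.

Translate so that $0\in K$, and fix $0<r<1$. Define $\Phi=\Phi_{s,r}:\CC^n\to\CC^n$ by setting, for $v\in\Sigma$,
$$\Phi(tv)=f_{ts(v),tv}(r)\quad(0\leq t\leq1),\qquad\Phi(tv)=f_{s(v),v}(r/t)\quad(t\geq1).$$
This map is continuous and $\Phi(w)-w/r$ is bounded. By Lemma \ref{l:var},
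\begin{equation}\label{eq:Phi}
V_K(\Phi(w))=-\log r\iff w\in\Sigma.
\end{equation}
Any continuous $\Psi:\CC^n\to\CC^n$ with $\Psi(w)-w/r$ bounded is onto: for each $z$, the map $w\mapsto w-r(\Psi(w)-z)$ has bounded range, and so has a fixed point by Brouwer's theorem. Hence every $z$ with $V_K(z)=-\log r$ equals $\Phi(v)=F_s(v/r)$ for some $v\in\Sigma$.
\end{proof}

\section{\bf $F_K$ is a bijection.}

Fix a point $o\in\RR^n$ and an inner product $\langle\cdot,\cdot\rangle$ on $\RR^n$, with norm $\|\cdot\|$. For $v\in\Sigma$ let $s_K(v)$ be the point of $A(v)$ nearest to $o$. This is a center function, and we write $F_K=F_{s_K}$.

\begin{theorem}\label{th:bij}
For every convex body $K\subset\RR^n$, the map $F_K$ is a bijection of $\CC\PP^n\setminus K_\rho$ onto $\CC\PP^n\setminus K$. The selected disk through $z$ depends continuously on $z$ at each point of a dense $G_\delta$ subset of $\CC^n\setminus K$. Finally, $F_K$ is a homeomorphism if and only if $s_K$ is continuous.
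\end{theorem}

\begin{proof}
Let $z\in\CC^n\setminus K$, $r=e^{-V_K(z)}$ and $\lambda=r+1/r$. For each $a\in\RR^n$ the equation $f_{a,v}(r)=z$ has the unique solution
$$v(a,z)=\frac{\re z-a}{1/r+r}+i\,\frac{\im z}{1/r-r}.$$
The set
$$B(z)=\{a\in\RR^n:(a,v(a,z))\in\calE\}$$
is compact and convex, and it is nonempty by (E2). By Lemma \ref{l:var} it is the set of centers of the extremal disks through $z$.

Let $a\in B(z)$ and $v=v(a,z)\in\Sigma$. Parts b) and a) of Lemma \ref{l:cross} give, respectively, the inclusions
\begin{equation}\label{eq:compare}
\frac{\lambda}{\lambda+2}\,\bigl(A(v)-a\bigr)\ \subset\ B(z)-a\ \subset\ \frac{\lambda}{\lambda-2}\,\bigl(A(v)-a\bigr).
\end{equation}
A point $a$ of a closed convex set $C$ is nearest to $o$ if and only if $\langle a-o,u\rangle\geq0$ for all $u\in C-a$. By (\ref{eq:compare}), this condition is the same for $C=A(v)$ as for $C=B(z)$. Therefore $a=s_K(v(a,z))$ if and only if $a$ is the point $a(z)$ of $B(z)$ nearest to $o$. It follows that $z$ has exactly one preimage under $F_K$, namely $v(a(z),z)/r$. Since $F_K$ is the identity on $H_\infty$, it is a bijection. The last assertion of the theorem now follows from Proposition \ref{p:homeo}.

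For the remaining assertion, let $a_j(z)$ minimize the function
$$a\mapsto\|a-o\|^2+j\dist\bigl((a,v(a,z)),\calE\bigr)^2$$
on $\RR^n$. This function is strongly convex in $a$ and jointly continuous in $(a,z)$, so $a_j$ is continuous. Its minimum is at most $\|a(z)-o\|^2$. Hence every limit point of $a_j(z)$ lies in $B(z)$ and is no farther from $o$ than $a(z)$; that is, $a_j(z)\to a(z)$. By Baire's theorem on pointwise limits of continuous functions, $a(z)$ is continuous at each point of a dense $G_\delta$ set. The same is then true of $v(a(z),z)$.
\end{proof}

\noindent{\bf Remark.} Take for $o$ the center of the ellipsoid of maximal volume in $K$, and let $\|\cdot\|$ be the norm defined by this ellipsoid. The partition is then canonical: it commutes with real affine automorphisms. If $K=-K$, then $o=0$ and $A(v)=-A(v)$. So $s_K\equiv0$, and we recover the foliation of \cite{lun} and \cite{bar}.

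\section{\bf When $F_K$ is a homeomorphism.}

Recall that $A$ is {\it lower semicontinuous} on $\Sigma$ if, whenever $v_j\to v$ in $\Sigma$ and $a\in A(v)$, there are $a_j\in A(v_j)$ with $a_j\to a$.

\begin{proposition}\label{p:lsc}
The following are equivalent.

\noindent{\rm i)} $A$ is lower semicontinuous on $\Sigma$.

\noindent{\rm ii)} $F_K$ is a homeomorphism for every choice of $o$.

\noindent{\rm iii)} Every extremal disk is a leaf of some continuous foliation by extremal disks.
\end{proposition}

\begin{proof}
Assume i), and let $v_j\to v$. Then $\limsup\|s_K(v_j)-o\|\leq\|s_K(v)-o\|$. All limit points of $s_K(v_j)$ lie in $A(v)$, so $s_K(v_j)\to s_K(v)$. Theorem \ref{th:bij} gives ii). If ii) holds, the extremal disk $f_{a,v}$ is a leaf of the foliation obtained with $o=a$. If iii) holds, every $a\in A(v)$ is the value at $v$ of a continuous center function, and this gives i).
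\end{proof}

Since $\calE$ is closed, lower semicontinuity is automatic at any $v$ for which $A(v)$ is a point. Thus Proposition \ref{p:lsc} contains \cite[Theorem 8.1]{ext}.

We say that $K$ is {\it polyhedral at} $x\in K$ if some finite intersection of closed half-spaces contains $K$ and coincides with $K$ near $x$. This is always so at interior points, where the empty intersection will do.

\begin{theorem}\label{th:poly}
Suppose that $K\subset\RR^n$ is polyhedral at each of its non-extreme points. Then the conditions of Proposition \ref{p:lsc} hold. In particular, $F_K$ is a homeomorphism for every convex polytope in $\RR^n$.
\end{theorem}

\begin{proof}
Let $v_j\to v$ in $\Sigma$. We may assume that $A(v)$ is not a point, and it is enough to approximate a point $a$ in its relative interior. The ellipse $E(a,v)$ can be translated within $K$ in two opposite directions, so it contains no extreme point of $K$. By compactness there is a polyhedron
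$$P=\{x:\xi_k\cdot x\leq c_k,\ k=1,\ldots,N\}\supset K$$
which coincides with $K$ in a neighborhood $U$ of $E(a,v)$. The ellipse $E(b,v_j)$ lies in $P$ exactly when
\begin{equation}\label{eq:system}
\xi_k\cdot b\leq c_k-2|\xi_k\cdot v_j|,\qquad k=1,\ldots,N.
\end{equation}
This system is solvable because $A(v_j)\neq\emptyset$, and $b=a$ violates it by at most $O(|v_j-v|)$.

Hoffman's lemma \cite{hof} states that the distance from a point to the solution set of a solvable finite system of linear inequalities is at most a constant times its largest violation, the constant depending only on the coefficient vectors $\xi_k$. So (\ref{eq:system}) has solutions $a_j\to a$. For large $j$ we have $E(a_j,v_j)\subset P\cap U\subset K$, that is, $a_j\in A(v_j)$.
\end{proof}

\noindent{\bf Examples.} The hypothesis holds for the intersection of a polytope with a strictly convex body, and for any body whose proper faces are all points or facets. In particular it holds for every planar body, so Theorem \ref{th:poly} also gives a new proof of the existence of a continuous foliation in $\RR^2$.

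\section{\bf Bodies with no continuous foliation.}

Call a holomorphic map $\varphi:\triangle\to\CC^n\setminus K$ a {\it harmonic disk} if it is nonconstant and $V_K\circ\varphi$ is harmonic. Call $z\in\CC^n\setminus K$ {\it singular} if it is impossible to choose harmonic disks $\varphi_y$ with $\varphi_y(0)=y$, for $y$ in a neighborhood of $z$, so that $\varphi_y\to\varphi_z$ pointwise as $y\to z$.

The charts of a continuous foliation by holomorphic curves along which $V_K$ is harmonic would provide such a choice. So no such foliation exists near a singular point, whatever the shape of its leaves. By Theorem \ref{th:bij}, the singular points always form a meager set.

\begin{theorem}\label{th:counter}
Let $n\geq3$. There is a convex body $K\subset\RR^n$ with $C^\infty$ boundary whose singular points include a set of positive Lebesgue measure in $\CC^n$. Moreover, the convex bodies having singular points are dense, in the Hausdorff metric, among all convex bodies in $\RR^n$.
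\end{theorem}

The result is sharp in three respects. It fails for $n=2$. It fails for real analytic boundaries, since such bodies are strictly convex. And it shows that the dense $G_\delta$ set of Theorem \ref{th:bij} cannot be replaced by a set of full measure, however the disks are selected.

We first identify some disks that every foliation must use. Put
$$J(\zeta)=\frac{\zeta+1/\zeta}{2},\qquad J^*(\zeta)=\frac{\zeta-1/\zeta}{2i},$$
so that $J(e^{i\theta})=\cos\theta$ and $J^*(e^{i\theta})=\sin\theta$. The maps $f_{a,v}$ taking prescribed values $p^\pm\in\RR^n$ at $\pm1$ are the maps
\begin{equation}\label{eq:g}
g=\frac{p^++p^-}{2}+\frac{p^+-p^-}{2}\,J+q\,J^*,\qquad q\in\RR^n.
\end{equation}
We call $g$ {\it rigid} if $g(\partial\triangle)\subset K$ and there is an affine function $\ell$ with real coefficients such that $|\ell|\leq1$ on $K$ and $K\cap\{\ell=\pm1\}=\{p^\pm\}$. Then $\ell\circ g=J+cJ^*$ for a real constant $c$, and the bound $|\ell|\leq1$ forces $c=0$.

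\begin{lemma}\label{l:rigid}
A rigid $g$ is an extremal disk. If $\varphi$ is a harmonic disk with $\varphi(0)\in g(\triangle^*)$, then $\varphi(\triangle)\subset g(\triangle^*)$.
\end{lemma}

\begin{proof}
Recall that $J$ maps $\triangle^*$ biholomorphically onto $\CC\setminus[-1,1]$, and that $V_{[-1,1]}(J(\zeta))=-\log|\zeta|$. The psh function $U=V_{[-1,1]}\circ\ell$ satisfies $U\leq V_K$ and $U\circ g=-\log|\zeta|$. By Lemma \ref{l:var}, $g$ is extremal and $U=V_K$ on $g(\triangle^*)$. The subharmonic function $(U-V_K)\circ\varphi\leq0$ vanishes at $0$, and hence $U=V_K$ on $\varphi(\triangle)$.

Fix $t\in\triangle$, and let $f=f_{a,v}$ be an extremal disk through $\varphi(t)$. The subharmonic function $U\circ f+\log|\zeta|\leq0$ vanishes at a point of $\triangle^*$, so it vanishes identically. Letting $\zeta\to0$, we find that the coefficient of $1/\zeta$ in $\ell\circ f$ has modulus $1/2$. After a rotation of $\zeta$, then, $\ell\circ f=\ell(a)+J$. Since $|\ell|\leq1$ on $K$, we get $\ell(a)=0$ and $f(\pm1)=p^\pm$. Consequently
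$$\varphi(t)=\frac{p^++p^-}{2}+\frac{p^+-p^-}{2}\,J(\zeta(t))+q(t)\,J^*(\zeta(t)),$$
where $q(t)\in\RR^n$, $\zeta(t)\in\triangle^*$ and $J(\zeta(t))=\ell(\varphi(t))$. The last equation shows that $\zeta(t)$ is holomorphic. As $J^*$ has no zeros in $\triangle^*$, $q(t)$ is holomorphic too. Being real, it is constant, and evaluation at $t=0$ gives $q(t)\equiv q$.
\end{proof}

\begin{lemma}\label{l:sing}
Let $g\neq\tilde g$ be limits of rigid disks, in the sense of convergence of coefficients. If $g(\zeta_0)=\tilde g(\zeta_0)=z$ for some $\zeta_0\in\triangle^*$, then $z$ is singular.
\end{lemma}

\begin{proof}
Both $g$ and $\tilde g$ are extremal, because $\calE$ and $\Sigma$ are closed. Suppose that a family $\varphi_y$ as in the definition exists. Let $g_k\to g$ be rigid, and put $y_k=g_k(\zeta_0)$. Fix $t\in\triangle$. By Lemma \ref{l:rigid}, $\varphi_{y_k}(t)=g_k(\zeta_k)$ for some $\zeta_k\in\triangle^*$, and $-\log|\zeta_k|\to V_K(\varphi_z(t))\in(0,\infty)$. Passing to a subsequence, we get $\varphi_z(t)\in g(\triangle^*)$. The same argument applies to $\tilde g$.

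Thus $\varphi_z=g\circ\mu=\tilde g\circ\tilde\mu$, where $\mu$ and $\tilde\mu$ are nonconstant holomorphic functions with $\mu(0)=\tilde\mu(0)=\zeta_0$. Applying $V_K$ gives $|\mu|=|\tilde\mu|$. Hence $\mu=\tilde\mu$ and $g=\tilde g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Write $x=(x_1,x')$ with $x'=(x_2,\ldots,x_n)$. The body will be a small perturbation of a capped cylinder over the ball $|x'|\leq1$.

\medskip
\noindent{\sl Step 1: the body.} Let $Z\subset(0,1)$ be a compact nowhere dense set of positive length. Choose triples $(t_k,\alpha_k,\beta_k)$ with the $t_k\in(0,1)\setminus Z$ distinct, $\dist(t_k,Z)\to0$ and $\alpha_k,\beta_k\in[-1,1]$, in such a way that every point of $Z\times[-1,1]^2$ is the limit of a subsequence. This is possible because $Z$ is nowhere dense. Each $t_k$ is isolated from the others, so there are $\phi_k\in C_c^\infty((0,1))$ with $\phi_k(t_j)=\delta_{jk}$. Put
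$$\psi(x)=\sum_k\epsilon_k\bigl[\phi_k(x_2)^2(x_1-\alpha_k)^2+\phi_k(-x_2)^2(x_1-\beta_k)^2\bigr],\qquad\epsilon_k>0.$$
With $X=x_1-c$, the second derivative of $\phi(x_2)^2X^2$ in a direction $\eta\in\RR^n$ is
$$2(\phi\eta_1+2\phi'X\eta_2)^2+\bigl((\phi^2)''-8(\phi')^2\bigr)X^2\eta_2^2.$$
On the slab $|x_1|\leq3$ this is at least $-C\eta_2^2$, with $C$ depending on $\phi$ and $c$. We can therefore make the $\epsilon_k$ so small that the series converges in $C^\infty$ and
\begin{equation}\label{eq:hess}
-\eta_2^2\leq D^2\psi(x)(\eta,\eta)\leq\tfrac14|\eta|^2\qquad\hbox{for }|x_1|\leq3.
\end{equation}
Let $\kappa\geq0$ be a smooth convex function on $\RR$ with $\kappa=0$ on $[-2,2]$ and $\kappa(\pm3)>1$. Define
$$\varrho(x)=\kappa(x_1)+|x'|^2+\psi(x),\qquad K=\{x:|x_1|\leq3,\ \varrho(x)\leq1\}.$$
On the slab we have $D^2\varrho(\eta,\eta)\geq|\eta'|^2$, so $\varrho$ is convex there. Also $\varrho(0)=0$, and $\varrho>1$ where $|x_1|=3$. Hence $K$ is a convex body with $C^\infty$ boundary.

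\medskip
\noindent{\sl Step 2: rigid disks.} Consider parameters
\begin{equation}\label{eq:param}
\begin{gathered}
\omega=(\omega_2,\ldots,\omega_n)\in S^{n-2},\qquad\alpha,\beta\in[-1,1],\\
q=(q_1,q')\in\RR^n,\qquad|q_1|<\tfrac14,\qquad|q'|<\tfrac14,\qquad q'\cdot\omega=0.
\end{gathered}
\end{equation}
Let $g_{\omega,\alpha,\beta,q}$ be the map (\ref{eq:g}) with $p^+=(\alpha,\omega)$ and $p^-=(\beta,-\omega)$. We claim that it is rigid when $(\omega_2,\alpha,\beta)=(t_k,\alpha_k,\beta_k)$.

Take $\ell(x)=\omega\cdot x'$. Since $\varrho\geq|x'|^2$, we have $|\ell|\leq1$ on $K$. If $x\in K$ and $\ell(x)=1$, then $x'=\omega$ and $0=\psi(x)=\epsilon_k(x_1-\alpha_k)^2$, so $x=p^+$. Likewise $\ell(x)=-1$ forces $x=p^-$.

Now let $x=g_{\omega,\alpha,\beta,q}(e^{i\theta})$. Then $|x_1|<2$ and $|x'|^2\leq\cos^2\theta+\frac1{16}\sin^2\theta$. Choosing the sign to be that of $\cos\theta$, we have
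$$|x-p^\pm|\leq\sqrt2\,(1-|\cos\theta|)+\tfrac12|\sin\theta|\leq2|\sin\theta|.$$
The function $\psi\geq0$ vanishes at $p^\pm$, and therefore so does its gradient. By (\ref{eq:hess}), $\psi(x)\leq\frac18|x-p^\pm|^2\leq\frac12\sin^2\theta$. Thus $\varrho(x)\leq1$, and the claim is proved.

Because $n\geq3$ and $Z\subset(0,1)$, a unit vector $\omega$ with $\omega_2\in Z$ can be moved slightly so as to give $\omega_2$ any nearby value. By the choice of the triples, it follows that $g_{\omega,\alpha,\beta,q}$ is a limit of rigid disks for {\it all} parameters (\ref{eq:param}) with $\omega_2\in Z$.

\medskip
\noindent{\sl Step 3: singular points.} We have
$$g_{\omega,\alpha,\beta,q}=\Bigl(\frac{\alpha+\beta}2+\frac{\alpha-\beta}2J+q_1J^*,\ \ \omega J+q'J^*\Bigr).$$
Fix $\omega$ with $\omega_2\in Z$, together with $q'$ and $\zeta\in\triangle^*$. The first component at $\zeta$ is a real linear function of $(\alpha,\beta,q_1)\in\RR^3$. It maps onto $\CC$: otherwise $J(\zeta)$ and $J^*(\zeta)$ would both be real, and $J^2+(J^*)^2=1$ would give $J(\zeta)\in[-1,1]$. Its kernel is therefore a line. So the image $O_\zeta$ of the box $(-1,1)^2\times(-\frac14,\frac14)$ is open in $\CC$, and each point of $O_\zeta$ has more than one preimage in the box. By Lemma \ref{l:sing}, every point of
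$$O_\zeta\times\{\omega J(\zeta)+q'J^*(\zeta)\}$$
is singular. Let $S$ be the union of these sets; it is $\sigma$-compact.

Consider the smooth map $(\omega,q',\zeta)\mapsto\omega J(\zeta)+q'J^*(\zeta)\in\CC^{n-1}$ on the $(2n-2)$-dimensional manifold given by $|\omega|=1$, $q'\cdot\omega=0$, $\zeta\in\triangle^*$. Its differential at $(\omega,0,\frac12)$ is
$$(\dot\omega,\dot q',\dot\zeta)\mapsto\tfrac54\dot\omega+\tfrac{3i}4\dot q'-\tfrac32\dot\zeta\,\omega.$$
Here $\dot\omega$ and $\dot q'$ are real and orthogonal to $\omega$, and $\dot\zeta\in\CC$, so this is an isomorphism. The set $\{\omega_2\in Z\}$ has positive measure in $S^{n-2}$. Working near one of its density points, we see that the projection of $S$ to $\CC^{n-1}$ has positive measure. Each nonempty fiber of this projection contains an open subset of $\CC$. By Fubini's theorem, $S$ has positive measure.

\medskip
\noindent{\sl Step 4: density.} Let $K_0$ be a strictly convex body and $\epsilon>0$. Let $g^0_\omega$ be the map (\ref{eq:g}) in which $q=0$ and $p^\pm$ are the points of $K_0$ where $\omega\cdot x'$ is largest and smallest. It depends continuously on $\omega$. Whenever $g_{\omega,\alpha,\beta,q}$ is one of the rigid disks of Step 2, the sum $g^0_\omega+\epsilon g_{\omega,\alpha,\beta,q}$ is rigid for $K_0+\epsilon K$. The two disks used at each point in Step 3 share the same $\omega$, so Lemma \ref{l:sing} gives singular points for $K_0+\epsilon K$ as well. Since strictly convex bodies are dense, the proof is complete.
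\end{proof}

\noindent{\bf Remark.} The body of Step 1 has no continuous center function. Indeed, if $f_{a,v}$ is rigid, any translate of $E(a,v)$ lying in $K$ must still take the value $p^+$ at $\zeta=1$, so $A(v)=\{a\}$. But for $\omega_2\in Z$, the limits $g_{\omega,0,0,0}$ and $g_{\omega,1,1,0}$ of rigid disks have the same $v$ and different centers.

\section{\bf From continuous centers to foliations.}

The disks of a continuous center function may well cross; see the remark closing \cite[section 9]{ext}. We now show that in two situations the crossings can be removed without losing continuity.

\begin{theorem}\label{th:crit}
Suppose that either

\noindent{\rm a)} $\dim A(v)\leq1$ for all $v\in\Sigma$, or

\noindent{\rm b)} $n=3$ and $K$ has only finitely many pairs of parallel two-dimensional faces.

\noindent Then $\CC\PP^n\setminus K$ has a continuous foliation by extremal disks if and only if $K$ has a continuous center function.
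\end{theorem}

Condition a) holds whenever $\partial K$ contains no two-dimensional convex set. This is the case for the body of section 6, where all boundary segments are parallel to the $x_1$-axis.

Necessity is contained in Proposition \ref{p:homeo}. For the rest of the section let $s$ be a continuous center function, and put $\Sigma_1=\{v\in\Sigma:\dim A(v)\leq1\}$.

Suppose that $A(v)$, $v\in\Sigma$, is a nondegenerate segment parallel to the unit vector $u$. Define the compact convex set
$$D=D(v)=\{\tau\in\CC:v+\tau u\in K_\rho\}.$$
We call $v+Du$ the {\it slice} of $v$. By (\ref{eq:support}), the pair $(s(v)+tu,v+\tau u)$ belongs to $\calE$ exactly when $\alpha(\tau)\leq t\leq\beta(\tau)$, where
\begin{align*}
\beta(\tau)&=\inf_{\xi\cdot u=1}\bigl[h(\xi)-\xi\cdot s(v)-2|\xi\cdot v+\tau|\bigr],\\
\alpha(\tau)&=-\inf_{\xi\cdot u=-1}\bigl[h(\xi)-\xi\cdot s(v)-2|\xi\cdot v-\tau|\bigr].
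\end{align*}
Both functions are finite and $2$-Lipschitz on $\CC$. The difference $\beta-\alpha$ is concave and is positive at $0$. Thus $0$ is interior to $D$. Since $v$ is a boundary point of the convex set $K_\rho$, the whole slice lies in $\Sigma$.

Let $\tau\in D$ and $b\in A(v+\tau u)$. For small $\epsilon>0$, the set $\calE$ contains a pair $(s(v)+tu,v-\epsilon\tau u)$. A convex combination of this pair with $(b,v+\tau u)$ has second component $v$, and so $b\in s(v)+\RR u$. We conclude that
$$A(v+\tau u)=s(v)+[\alpha(\tau),\beta(\tau)]\,u\qquad(\tau\in D),$$
and that $\alpha(\tau)=\beta(\tau)$ exactly when $\tau\in\partial D$. In particular, the slice lies in $\Sigma_1$. We write
$$s(v+\tau u)=s(v)+\sigma(\tau)u,\qquad\alpha\leq\sigma\leq\beta\ \hbox{ on }D.$$

The next lemma says that no crossing occurs at a point where the value of $s$ is dictated by nearby points.

\begin{lemma}\label{l:pinch}
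Let $\tau_0\in D$, and suppose that $v+\tau_0u$ is the limit of points $v_j\in\Sigma$ with $\diam A(v_j)\to0$. Then $|\sigma(\tau)-\sigma(\tau_0)|\leq2|\tau-\tau_0|$ for all $\tau\in D$.
\end{lemma}

\begin{proof}
If $\tau_0\in\partial D$, then $\alpha(\tau_0)=\sigma(\tau_0)=\beta(\tau_0)$ and the inequality is immediate. Otherwise we replace $v$ by $v+\tau_0u$ and assume $\tau_0=0$. Suppose the inequality fails at $\tau_1$. After changing the sign of $u$ if necessary, and multiplying $v$ and the $v_j$ by a unimodular constant, we may assume that $\tau_1>0$ and $\sigma(\tau_1)<-\lambda\tau_1$, where $\lambda=r+1/r$ and $0<r<1$.

Let $\Phi=\Phi_{s,r}$ be the map from the proof of Proposition \ref{p:homeo}. Put $z=\Phi(v)$ and $D\cap\RR=[\tau_-,\tau_+]$. On this interval
$$\Phi(v+\tau u)=z+m(\tau)u,\qquad m(\tau):=\sigma(\tau)+\lambda\tau.$$
The function $\beta(\tau)+\lambda\tau$ is strictly increasing, dominates $m$, and equals $m$ at $\tau_+$. So $m(\tau)<c:=m(\tau_+)$ for $\tau<\tau_+$. In particular $c>m(0)=0$. Since $m(\tau_1)<0$, there is $\tau_2\in(\tau_1,\tau_+)$ with $m<0$ on $[\tau_1,\tau_2]$.

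We note that
\begin{equation}\label{eq:pre}
\Phi(w)\in z+[0,c]u\ \Longrightarrow\ w\in v+[\tau_-,\tau_+]u.
\end{equation}
Indeed, by the intermediate value theorem $\Phi(w)=\Phi(v+\tau u)$ for some $\tau\in[0,\tau_+]$. Then $w\in\Sigma$ by (\ref{eq:Phi}), and Lemma \ref{l:cross} a) shows that $w-(v+\tau u)$ is a real multiple of $u$.

Let $N$ be the closed $(\tau_2-\tau_1)$-neighborhood in $\CC^n$ of the segment $I=v+[\tau_-,\tau_1]u$. Choose a continuous $\chi:\CC^n\to[0,1]$ equal to $1$ on $I$ and to $0$ off $N$, and set $\Psi=\Phi-c\chi u$. Suppose that $w\in N$ and $\Psi(w)=z$. By (\ref{eq:pre}), $w=v+\tau u$ with $\tau_-\leq\tau\leq\tau_2$ and $m(\tau)=c\chi(w)$. For $\tau\leq\tau_1$ this contradicts $m(\tau)<c$, and for $\tau\geq\tau_1$ it contradicts $m(\tau)<0$.

So the compact set $\Psi(N)$ omits $z$, and therefore omits $\Phi(v_j)$ for large $j$. But $\Psi$ is onto, as shown in the proof of Proposition \ref{p:homeo}. Hence there are $w_j\notin N$ with $\Phi(w_j)=\Psi(w_j)=\Phi(v_j)$. By (\ref{eq:Phi}) and Lemma \ref{l:cross} a),
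$$(\lambda-2)|v_j-w_j|\leq\diam A(v_j)\to0.$$
Thus $w_j\to v$, which is impossible because $v$ is interior to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By Proposition \ref{p:homeo}, it is enough to construct a continuous center function $\tilde s$ without crossings. We first define it on $\Sigma_1$. If $A(v)$ is a point, put $\tilde s(v)=s(v)$. Otherwise form the McShane envelopes
$$\sigma^+(\tau)=\max_{\tau'\in D}\bigl[\sigma(\tau')-2|\tau-\tau'|\bigr],\qquad\sigma^-(\tau)=\min_{\tau'\in D}\bigl[\sigma(\tau')+2|\tau-\tau'|\bigr].$$
They are $2$-Lipschitz, and $\alpha\leq\sigma^-\leq\sigma\leq\sigma^+\leq\beta$ on $D$. Put
$$\tilde s(v)=s(v)+\tfrac12\bigl(\sigma^+(0)+\sigma^-(0)\bigr)u\in A(v).$$
This does not depend on the sign of $u$, and it is unchanged when $v$ is replaced by $e^{i\theta}v$. All interior points of a slice have that same slice, and at its boundary points the center is unique. Hence
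$$\tilde s(v+\tau u)=s(v)+\tfrac12\bigl(\sigma^+(\tau)+\sigma^-(\tau)\bigr)u\qquad(\tau\in D).$$
If $v\in\Sigma_1$ and $(\tilde s(v),v)$ crosses $(b,w)\in\calE$, then $w$ lies in the slice of $v$ and $|b-\tilde s(v)|>2|w-v|$, by Lemma \ref{l:cross} a). Since $\tilde s$ is $2$-Lipschitz on slices, it has no crossings on $\Sigma_1$.

To prove continuity on $\Sigma_1$, let $v_j\to v$ in $\Sigma_1$. We may pass to subsequences freely. Suppose first that $\diam A(v_j)\to0$. Then $\tilde s(v_j)\to s(v)$. Also $\tilde s(v)=s(v)$, either because $A(v)$ is a point or by Lemma \ref{l:pinch} with $\tau_0=0$.

Suppose next that $\diam A(v_j)$ is bounded away from $0$. Then $A(v)$ is a nondegenerate segment. We may assume that the unit vectors $u_j$ converge to $u$, and that $D(v_j)$ converges in the Hausdorff metric to a set $D'\subset D$. By the continuity of $s$, the corresponding envelopes satisfy
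$$\sigma_j^+(0)\to\max_{\tau\in D'}\bigl[\sigma(\tau)-2|\tau|\bigr].$$
Let $\tau\in D\setminus D'$. For large $j$ the segment $[0,\tau]$ meets $\partial D(v_j)$ at a point $\tau_j$. Along a subsequence, $\tau_j\to\tau_0\in D'\cap[0,\tau]$. Each $A(v_j+\tau_ju_j)$ is a point, so Lemma \ref{l:pinch} gives
$$\sigma(\tau)-2|\tau|\leq\sigma(\tau_0)+2|\tau-\tau_0|-2|\tau|=\sigma(\tau_0)-2|\tau_0|.$$
The maximum over $D'$ is therefore the maximum over $D$; that is, $\sigma_j^+(0)\to\sigma^+(0)$. The same argument applies to $\sigma^-$, and $\tilde s(v_j)\to\tilde s(v)$. This proves the theorem in case a).

In case b), let $v\in\Sigma\setminus\Sigma_1$, and take $a$ in the relative interior of $A(v)$. Since $E(a,v)$ meets $\partial K$, the set $A(v)$ is two-dimensional; let $\xi$ be a unit normal to its plane. Every point of $E(a,v)\cap\partial K$ is in the relative interior of a facet orthogonal to $\xi$. The ellipse must touch two such facets, since otherwise a small translation along $\pm\xi$ would move it into the interior of $K$. Hence, after multiplication by a unimodular constant, $v$ lies in the compact convex set
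$$C=\{w\in K_\rho:4\,\xi\cdot w=h(\xi)+h(-\xi)\}.$$

By (\ref{eq:support}) applied to $\pm\xi$, we have $C\subset\Sigma$, and $A(w)$ is parallel to $\xi^\perp$ for $w\in C$. Let $C^\circ$ and $\partial C$ be the interior and boundary of $C$ in the complex affine plane containing it. For $w\in C$, Lemma \ref{l:between} and convexity show that $\dim A(w)=2$ implies $w\in C^\circ$. Conversely, a point $w\in C^\circ$ is a convex combination, with positive weights, of $v$ and a point of $C$; so $\dim A(w)=2$. Thus $\partial C=C\cap\Sigma_1$, and $\Sigma\setminus\Sigma_1$ is a finite disjoint union of sets $\bigcup_\theta e^{i\theta}C^\circ$. These sets are open in $\Sigma$, because the complex cone over $C^\circ$ is open in $\CC^3$. In particular $\Sigma_1$ is closed.

We extend $\tilde s$ over each $C$ by coning, as in Alexander's trick. Fix $w_0\in C^\circ$, put
$$\tilde s((1-t)w_0+tw)=(1-t)s(w_0)+t\,\tilde s(w)\qquad(w\in\partial C,\ 0\leq t\leq1),$$
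and extend by circle invariance. The result is a continuous center function on $\Sigma$.

Suppose that two of its pairs cross. Neither lies over $\Sigma_1$, so after a rotation one lies over some $C^\circ$. By Lemma \ref{l:cross} a) the other then lies over $C$. Put $P_0=(s(w_0),w_0)$, and write the two pairs as $P_0+t(P-P_0)$ and $P_0+t'(P'-P_0)$, where $P$ and $P'$ are pairs of $\tilde s$ over $\partial C$. We may assume $t'\leq t$, and then $t>0$. Dilation about $P_0$ preserves the equation for crossing, so $P$ crosses
$$P''=P_0+(t'/t)(P'-P_0)\in\calE.$$
Since $P$ lies over $\Sigma_1$, so does $P''$, which therefore lies over $\partial C$. This forces $t'=t$ and $P''=P'$, contradicting the absence of crossings on $\Sigma_1$.
\end{proof}

\end{document}
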